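\documentclass[12pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{\operatorname{Sym}}
\def\I#1{{[\![#1]\!]}}

\begin{document}

\title{Universal tori for the $k$-permutations of an $n$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct toroidal arrays in which every $k$-permutation of an $n$-set
appears exactly once in an $a\times b$ window, where $k=ab$ and $a,b\ge2$.
Graham asked whether such tori exist. Gerlach, Hartung, Herkenrath, Sawada and
Williams recently constructed them when $n=k+1$ and both the window and the
torus have two rows. We show that a torus exists for every window and every
$n>k$. Moreover, an $R\times C$ torus of the correct area exists whenever $R/a$
and $C/b$ are multiples of $2^{\lceil c\log_2 n\rceil}$, where $c$ is an absolute
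constant. Consequently, if $a,b\to\infty$ and $\log n=o(k)$, then almost every
factorization of the area is realized, and there are tori that are
asymptotically square.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Many families of combinatorial objects can be packed into a circular string so
that each object is seen exactly once through a sliding window. The usual proof
finds an Euler tour in a suitable graph. Packing the same objects into a
two-dimensional array is harder, because the window slides in two directions
and the two motions have to commute.

The classical example is the De Bruijn torus, in which every $a\times b$ array
over a given alphabet occurs exactly once. Paterson \cite{Paterson} determined
the possible sizes of binary De Bruijn tori. In one dimension, Chung, Diaconis
and Graham \cite{CDG} extended De Bruijn cycles to other objects under the name
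of universal cycles. Jackson \cite{Jackson} showed that the $k$-permutations of
$[n]=\{1,\ldots,n\}$ have a universal cycle whenever $k<n$. For instance, the
circular string $121323$ contains each $2$-permutation of $[3]$ once. The most
constrained case is $n=k+1$, where a window is \emph{shorthand} for a permutation
of $[n]$; explicit constructions for it are given in \cite{RW,HRW}.

This paper concerns the two-dimensional version of Jackson's theorem. Throughout,
\[
a,b\ge2,\qquad k=ab,\qquad N=n(n-1)\cdots(n-k+1).
\]
A \emph{universal torus} is an $R\times C$ toroidal array over $[n]$, with $RC=N$,
in which every $a\times b$ array of distinct symbols occurs as a window. Graham
raised the existence question for these tori \cite[Problem 480, Question 2]{JSH};
see also the account in \cite{Twori}.

The best previous result known to us is due to Gerlach, Hartung, Herkenrath,
Sawada and Williams \cite{Twori}. They construct universal tori with $n=k+1$ and
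$R=a=2$, and they ask which other sizes of window and torus are possible. They
also settle the case $n=5$, $a=b=2$ by computer. There the sizes $2\times60$,
$4\times30$, $6\times20$ and $8\times15$ occur, while $3\times40$, $5\times24$ and
$10\times12$ do not. As far as we know, no infinite family with $R>a$ and $C>b$
has been constructed.

We prove two existence theorems.
\begin{itemize}
\item \textbf{Every window occurs.} A universal torus exists if and only if $n>k$.
One may always take $R=a$, and one may take $R=2a$ if $b\ge3$
(Theorem~\ref{thm:thin}).
\item \textbf{Almost every size occurs.} An $R\times C$ universal torus exists
whenever $RC=N$, $2^ta\mid R$ and $2^tb\mid C$, where $t=\lceil c\log_2n\rceil$ and $c$
is an absolute constant (Theorem~\ref{thm:main}). When $a,b\to\infty$ and
$\log n=o(k)$, as in the shorthand case, this covers all but a vanishing
proportion of the factorizations of $N$.
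\end{itemize}
The constant $c$ is very large, so the second theorem is a statement about large
windows. We do not obtain a complete classification of the possible sizes.

In Section 2 we explain how a torus is assembled from blocks and prove the first
theorem. Section 3 constructs small patches that allow horizontal and vertical
changes to pass one another. In Section 4 we use many patches at once to prove
the second theorem. Section 5 counts the sizes obtained and finds nearly square
tori, and Section 6 lists some open problems.

\section{A construction for every window}

We first dispose of the case $n=k$. Every window would then contain every symbol,
so the occurrences of one symbol would give a tiling of the plane by translates
of an $a\times b$ rectangle. Such a tiling consists of horizontal strips or of
vertical strips. Two symbols must have the same type, say horizontal. They then
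share a row in every window or in none, so the torus is not universal. From now
on $n>k$.

\subsection{States and clocks}

Let $P=\{0,\ldots,a-1\}\times\{0,\ldots,b-1\}$ be the set of \emph{cells}. A
\emph{frame} consists of a cell called the \emph{anchor}, $h$ horizontal dominoes and
$\ell$ vertical dominoes, all pairwise disjoint. The remaining cells are
\emph{free}. Each domino has a first and a second cell. We number the horizontal
dominoes from top to bottom and the vertical dominoes from left to right,
breaking ties arbitrarily. Put $K=2^h$ and $L=2^\ell$.

A \emph{state} is an injection $y:P\to[n]$ whose smallest symbol is in the anchor
and which is increasing on each domino. Let $Y$ be the set of states. For
$\kappa\in\{0,1\}^h$ and $\lambda\in\{0,1\}^\ell$, let $y[\kappa,\lambda]$ be the array obtained
from $y$ by exchanging the two entries of each domino whose bit is $1$. Every
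$a\times b$ array of distinct symbols is, in exactly one way, a cyclic translate of
some $y[\kappa,\lambda]$. Hence $|Y|=N/(kKL)$.

Two states form an \emph{edge} if they differ in exactly one cell. We identify an
edge with the transposition of its ends, and a matching with the product of its
edges. Permutations of states act on the right. We often use the following fact
of D\'enes \cite{Denes}: the product of the edges of a tree, in any order, is a
single cycle on its vertices. Indeed, each new edge joins two different cycles.

The bits $\kappa$ and $\lambda$ will be supplied by clocks. A \emph{clock} on $\ell$ bits is a
sequence $(\lambda_J)_{J\in\mathbb Z}$ in $\{0,1\}^\ell$, of period $2^\ell$, with the following
property. For each $0\le i\le\ell$, the word formed by the first $i$ bits of $\lambda_{J+1}$
and the last $\ell-i$ bits of $\lambda_J$ takes every value once per period. This is the
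multiversal property of Ruskey and Williams \cite{RW}; for binary words such
sequences are also called perfect necklaces \cite{ABFY}. They are used in
\cite{Twori} to orient pairs of symbols, as they are here. We need clocks in which
most bits occasionally rest.

\begin{lemma}\label{lem:clock}
Clocks exist for every $\ell\ge0$. Suppose that we are given disjoint subsets of
$[\ell-1]$, called \emph{banks}, each of size $w+1$. Then there is a clock that has, for
each bank, $w+1$ consecutive terms that are zero outside that bank.
\end{lemma}

\begin{proof}
Take a spanning tree of the $\ell$-cube, and let $\mu_i$ be the product of its edges
in direction $i$. Then $\mu=\mu_1\cdots\mu_\ell$ is a single cycle. Put $\lambda_{J+1}=\lambda_J\mu$.
The word in the definition of a clock is $\lambda_J\mu_1\cdots\mu_i$, so we have a clock.

For the second claim, the words whose $1$s form a nonempty initial segment of a
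given bank make up a path $U$ with $w+1$ vertices. Start with these paths and a
spanning tree of the half-cube in which bit $\ell$ is $1$. Join each path, and each
remaining vertex, to that half-cube by one edge. Only one tree edge leaves $U$,
so $\mu$ maps at most one element of $U$ out of $U$. Thus $U$ is an interval of the
cycle $\mu$.
\end{proof}

We call these $w+1$ consecutive indices the \emph{zone} of the bank.

\subsection{Assembling the blocks}

Fix clocks $(\kappa_I)$ and $(\lambda_J)$ on $h$ and $\ell$ bits. Given a map
$g:\mathbb Z^2\to\Sym(Y)$ and a state $y$, fill the plane with $a\times b$ blocks, placing
\begin{equation}\label{eq:block}
\bigl(y\,g(I,J)\bigr)[\kappa_I,\lambda_J]
\end{equation}
in block $(I,J)$. Consider the window whose top left corner is $(aI+i_0,bJ+j_0)$,
where $(i_0,j_0)\in P$, and record its entries at their coordinates modulo $(a,b)$.
The entry at $(i,j)\in P$ comes from block $(I+\I{i<i_0},\,J+\I{j<j_0})$, where $\I{\cdot}$
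is $1$ for a true statement and $0$ for a false one.

The two cells of a horizontal domino come from the same row of blocks, so they
use the same clock bit. The same is true of a vertical domino and its column of
blocks. Let $\kappa,\lambda$ be the bits used in the window. The recorded array is
$\tilde y[\kappa,\lambda]$, where
\[
\tilde y(p)=\bigl(y\,g(I+\I{i<i_0},\,J+\I{j<j_0})\bigr)(p)
\]
and $(i,j)$ is the cell to which $[\kappa,\lambda]$ moves the entry of $p$. We say that $p$ is
\emph{displayed} at $(i,j)$. The \emph{square} at $(I,J)$ consists of the four permutations
$g(I+\alpha,J+\beta)$ with $\alpha,\beta\in\{0,1\}$. It is \emph{sound} if $y\mapsto\tilde y$ is a
permutation of $Y$ for every offset $(i_0,j_0)$. Multiplying all four entries on the
left by one permutation preserves soundness.

\begin{lemma}\label{lem:assemble}
Let $V,H\in\Sym(Y)$ commute, with $V^q=H^{q'}=1$. Suppose that, for some state $y_0$,
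the map $(\alpha,\beta)\mapsto y_0V^\alpha H^\beta$ is a bijection
$\mathbb Z_q\times\mathbb Z_{q'}\to Y$. If every square of $g$ is sound and
\[
g(I+K,J)=Vg(I,J),\qquad g(I,J+L)=Hg(I,J),
\]
then there is an $aKq\times bLq'$ universal torus.
\end{lemma}

\begin{proof}
With $y=y_0$, the array (\ref{eq:block}) has the required periods. Fix an offset. By
the clock property, $(\kappa,\lambda)$ takes each value once as $(I\bmod K,\,J\bmod L)$
varies. Moving from $(I,J)$ to $(I+\alpha K,J+\beta L)$ has the effect of replacing $y_0$
by $y_0V^\alpha H^\beta$. So for fixed residues, soundness shows that $\tilde y$ runs once
through $Y$. Every $y[\kappa,\lambda]$ is therefore recorded once at each offset, and the
$k$ offsets give its $k$ cyclic translates.
\end{proof}

\begin{theorem}\label{thm:thin}
For all $a,b\ge2$ and $n>ab$ there is a universal torus with $a$ rows. If $b\ge3$,
there is also one with $2a$ rows.
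\end{theorem}

\begin{proof}
For the first claim use a frame without dominoes. Every state is equal or
adjacent to one with $1$ in the anchor. The latter states induce a connected graph,
since an unused symbol lets us exchange two entries in three steps. Choose a
spanning tree of $Y$. Let $H_j$ be a product of the tree edges that change a cell in
column $j$, and let $H=H_0\cdots H_{b-1}$. This is a single cycle. Put $g(I,J)=H^J$ and
$V=1$. Since $H_j$ changes only column $j$,
\begin{equation}\label{eq:partial}
\tilde y=y\,H^JH_0\cdots H_{j_0-1}.
\end{equation}
Hence every square is sound, and Lemma~\ref{lem:assemble} applies.

For the second claim use the anchor $(0,b-1)$ and the single domino
$\{(0,0),(0,1)\}$. We seek a spanning tree in which each edge that changes the
domino is disjoint from all other tree edges in columns $0$ and $1$. Such an edge
can be moved between $H_0$ and $H_1$ without changing $H$. Thus, for either value of
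$\kappa$, we can group the factors of $H$ by displayed column, and (\ref{eq:partial}) again
proves soundness.

For an increasing pair from $\{2,\ldots,n\}$, its \emph{core} is the graph on the states
with that pair in the domino and $1$ in the anchor. A core is connected and
vertex-transitive, of degree $(k-3)(n-k)\ge3$. A connected vertex-transitive graph
of degree $d$ has connectivity at least $2(d+1)/3$ \cite[Theorem 3.4.2]{GR}, so each
core is $3$-connected.

List the pairs in groups of equal first entry, with that entry decreasing. Begin
each group with the second entry that ended the previous group. Consecutive pairs
then differ in one place. Join consecutive cores by one edge. The free cells of
such an edge can be filled arbitrarily from $n-4\ge k-3\ge3$ symbols, so we can
arrange that two chosen ends in the same core differ in cell $(1,0)$. In each
core, delete the chosen ends, take a spanning tree of what remains, and reattach
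each end by an edge that changes $(1,b-1)$. Finally, attach every state outside the
cores by changing its anchor to $1$. This tree has the required property.
\end{proof}

By transposing if necessary, every window other than $2\times2$ thus has a universal
torus with $R>a$ and $C>b$.

\section{Boxes and patches}

To make both $R$ and $C$ large, we must change states in both directions. This
section provides the local tool. We assume that the last column of the frame is
free. The \emph{companion} of a cell is the cell of the last column in the same row.
A \emph{line} is a row of $P$ or the last column. An edge \emph{lies in} a line if the
cell that it changes does.

\subsection{A presentation of the symmetric group}

A set $S$ of cells is \emph{closed} if it contains the anchor, the companion of each of
its cells, and both cells of any domino that it meets. Let $S$ be closed, let $y$ be
a state, and let $\Omega\subseteq[n]$ satisfy
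\[
1\in\Omega,\qquad y(S)\subsetneq\Omega,\qquad \Omega\cap y(P\setminus S)=\emptyset.
\]
The states that agree with $y$ outside $S$ and use only symbols of $\Omega$ on $S$ form a
\emph{box} of \emph{size} $|\Omega|$. If two boxes have a common state, then both are
contained in the box defined by $S\cup S'$ and $\Omega\cup\Omega'$.

For a box $Z$, let $G(Z)$ be the group generated by the edges inside $Z$, subject to
the following relations. In both, $u$ is a word whose edges all lie in one line.
\begin{itemize}
\item[(A)] $u=1$, if the product of $u$ in $\Sym(Z)$ is the identity.
\item[(B)] $eu=uf$, if $e$ is an edge not in that line and the product of $u$ maps $e$
onto the edge $f$.
\end{itemize}
In (B) the edges $e$ and $f$ change the same cell. The equation in (B) also holds
when $e$ is in the line, because it then follows from (A). We will show that
$G(Z)=\Sym(Z)$. The second half of the next proof is the standard presentation of a
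symmetric group by the edges of a tree; see \cite{Sergiescu,RTV}.

\begin{lemma}\label{lem:tree}
For any tree $T$ in $Z$, the subgroup of $G(Z)$ generated by the edges of $T$ maps
isomorphically onto the symmetric group on the vertices of $T$.
\end{lemma}

\begin{proof}
Edges are involutions by (A), and disjoint edges commute by (B). We claim that
distinct edges $e,f,f'$ at a state $y$ satisfy
\begin{equation}\label{eq:star}
efe=fef,\qquad e\,(ff'f)=(ff'f)\,e.
\end{equation}
If $f$ and $f'$ lie in one line, then conjugation by $ff'f$ exchanges them and fixes
every other edge at $y$, by (A) and (B). The relation of lying in one line connects
all the edges of $Z$ at $y$. This is clear if they all change the anchor. Otherwise
some unused symbol of $\Omega$ exceeds the anchor entry. That symbol can be put into
any free cell of $S$, so the edges are connected through the companions and the
last column. It follows that every permutation of the edges at $y$ is induced by a
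conjugation. Thus (\ref{eq:star}) follows from the instances with a collinear pair.

Now use induction on $T$, the case of at most two vertices being trivial. Let $z$ be
a leaf, with edge $e=\{y,z\}$. The stabilizer of $y$ in the symmetric group of $T-z$ is
generated by the edges that avoid $y$ and the elements $ff'f$ with $f,f'$ at $y$. Hence
it commutes with $e$. Order the vertices of $T-z$ so that the last two are a neighbour
of $y$ and then $y$. The adjacent transpositions in this order, followed by $e$,
satisfy the Coxeter relations of the symmetric group. This proves the lemma.
\end{proof}

Call a subset of $Z$ \emph{flat} if it induces a connected graph whose edges generate a
subgroup of $G(Z)$ that maps injectively to $\Sym(Z)$. By Lemma~\ref{lem:tree}, a set
with a given spanning tree is flat exactly when all its edges belong to the
subgroup generated by that tree.

\begin{lemma}\label{lem:flat}
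Every box $Z$ is flat.
\end{lemma}

\begin{proof}
Let $Z'$ consist of the states of $Z$ with $1$ in the anchor. Order the non-anchor
cells of $S$ so that those of the last column come first, and so that the first cell
of each domino immediately precedes its second. Let $S'$ be an initial segment that
includes the last-column cells. An \emph{$S'$-class} consists of all states of $Z'$ that
agree with a given one outside $S'$. We show by induction on $S'$ that all classes
are flat. If $S'$ lies in the last column, then a class is connected because there
is a spare symbol, and it is flat by (A).

For the inductive step, let $p$ be the last cell of $S'$ and let $\bar p$ be its
companion. Let $B$ be an $S'$-class and let $\Omega'$ be the set of symbols of $\Omega$ not
used outside $S'$, so that $|\Omega'|>|S'|$. For each symbol $x$ that occurs at $p$, let
$B_x$ be the set of states of $B$ with $x$ at $p$. Each $B_x$ is flat by induction. The
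set $S'\setminus\{p\}$ consists of free cells and whole dominoes, together with one
further cell $p^-$ if $p$ is the second cell of a domino. In that case $\min\Omega'$ never
occurs at $p$, and it is always a legal entry for $p^-$. We need two facts.

\emph{(i) Any two sets $B_x,B_{x'}$ are joined by an edge. For any three sets
$B_x,B_{x'},B_{x''}$ there is a hexagon, lying in one line, with one edge inside each
set and one edge between each pair.}

For the edge, fill $S'\setminus\{p\}$ without using $x$ or $x'$, making the whole
dominoes increasing and putting $\min\Omega'$ in $p^-$ if that cell is present. For the
hexagon, fill $S'\setminus\{p,\bar p\}$ in the same way without using $x,x',x''$. Then take
the six ways of putting two of these symbols in $p$ and $\bar p$.

\emph{(ii) Any two edges between $B_x$ and $B_{x'}$ are conjugate under the subgroup
generated by the edges inside $B_x$ and $B_{x'}$.}

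Such edges correspond to the fillings of $S'\setminus\{p\}$ from $\Omega'\setminus\{x,x'\}$ that
are legal with both $x$ and $x'$ at $p$. Consider two kinds of move between these
fillings. The first replaces the entry of a free cell by an unused symbol. It is
a single edge in each of $B_x$ and $B_{x'}$. The second exchanges the entries of a
last-column cell $r$ and a cell $r'$ in a line with it. It is a path that changes
$r,r',r$ in turn, using $x'$ as the spare symbol in $B_x$, and $x$ as the spare symbol in
$B_{x'}$. In either case the two paths together form a word in one line whose product
carries the old edge to the new edge. By (B), it remains to show that the moves
connect all the fillings.

Call the symbols of $\Omega'\setminus\{x,x'\}$ that are unused or in free cells the
\emph{pool}. The pool is nonempty, and the moves rearrange it arbitrarily. So an entry
of a domino can be traded for any pool symbol whenever the result is legal. Suppose
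that a whole domino and a pool symbol together hold $x_1<x_2<x_3$. The sequence
$(x_1,x_2)$, $(x_1,x_3)$, $(x_2,x_3)$ shows that any of the three can be sent to the pool.
Hence the symbols can be distributed arbitrarily among the whole dominoes and the
pool. The entry of $p^-$ can be changed to any legal symbol after first bringing that
symbol to the pool. This proves (ii).

Fix $x_0$. Form a spanning tree of $B$ from spanning trees of the sets $B_x$ and one
edge from $B_{x_0}$ to each other $B_x$. The subgroup generated by this tree contains
all edges inside each $B_x$. By (ii) it contains all edges leaving $B_{x_0}$. For
distinct $x,x'\ne x_0$ it therefore contains five edges of the hexagon for $x_0,x,x'$,
and by (A) the sixth. By (ii) it contains all edges between $B_x$ and $B_{x'}$. Thus $B$
is flat, and by induction so is $Z'$.

For $y\in Z\setminus Z'$, let $y^*$ be obtained by changing the anchor to $1$. Add all
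the edges $\{y,y^*\}$ to a spanning tree of $Z'$. Any edge $\{y,z\}$ not yet considered
has both ends outside $Z'$. If it changes the anchor, apply (A) to the triangle
$y,z,y^*$. Otherwise (B) shows that it is conjugate to the edge $\{y^*,z^*\}$ by the word
$\{y,y^*\}\{z,z^*\}$. Hence $Z$ is flat.
\end{proof}

\subsection{Drawing the relations}

From now on a \emph{word} is a sequence of matchings, possibly empty ones. To
\emph{pad} a word is to insert empty letters. A sequence $g_0,\ldots,g_m$ of
permutations \emph{spells} $M_1\cdots M_m$ if $g_j=g_{j-1}M_j$ for all $j$. Changing a single
entry $g_j$ can perform either of the replacements
\begin{equation}\label{eq:slide}
M\,\emptyset\ \longleftrightarrow\ \emptyset\,M,
\qquad\qquad
\emptyset\,\emptyset\ \longleftrightarrow\ M\,M.
\end{equation}
We call the first a \emph{slide}. If the new row is written below the old one, then
each resulting square has all its entries in a set $\{\gamma,\gamma M'\}$, where $M'$ is a
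matching. Such a square is sound wherever it is placed. Indeed, the ends of an edge
of $M'$ differ in just one cell, so $\tilde y=y\gamma M''$ for some $M''\subseteq M'$ that does
not depend on $y$.

A square $(g_{\alpha\beta})$ is \emph{elementary} if, for some cell $p$, one of the following
holds for all $y,\alpha,\beta$.
\begin{itemize}
\item The states $yg_{0\beta}$ and $yg_{1\beta}$ agree outside one fixed row of $P$, while
$yg_{\alpha0}$ and $yg_{\alpha1}$ agree outside $p$.
\item The states $yg_{\alpha0}$ and $yg_{\alpha1}$ agree outside the last column, while
$yg_{0\beta}$ and $yg_{1\beta}$ agree outside $p$.
\end{itemize}
A \emph{patch} on a box $Z$ is a rectangular array of permutations supported on $Z$ in
which every square is elementary, the first column is the identity, and the last
column is constant. It can be regarded as a van Kampen diagram drawn on a grid.

\begin{lemma}\label{lem:patch}
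For all $d$ and $m$ there are $w\ge m$ and $w'$, depending on nothing else, with the
following property. Let $Z$ be a box of size at most $d$. Let $u$ and $v$ be words of
at most $m$ single edges of $Z$ with the same product, each padded in any way to
length $w$. Then there is a patch on $Z$ with $w'$ rows whose top row spells $u$ and
whose bottom row spells $v$.
\end{lemma}

\begin{proof}
We first draw each relation, starting with the case where its line is a row. For
(A), write a row that spells the word above a row of identities. For (B), with word
$u_0$ of length $j$, use the two rows that spell
\[
u_0\,f\,\emptyset^{\,j}\qquad\text{and}\qquad \emptyset^{\,j}\,e\,u_0 .
\]
If $\rho$ is the product of $u_0$, then $\rho f=e\rho$. Thus the two entries of any column
give states that agree outside the line. Since $e$ and $f$ change the same cell, every
square is elementary.

If the line is the last column, transpose this array. Its squares are then
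elementary, and it has two columns $x_0,\ldots,x_r$ and $x'_0,\ldots,x'_r$, with $x_0=x'_0=1$
and $x_r=x'_r$. Replace the left column by the array $(x_{\min(i,j)})$ and the right
column by the array $(x'_{\max(i,j)})$, where $0\le i,j\le r$. Each new square has at most
two values, which differ by an edge, so it is elementary. The result is a patch
whose top and bottom rows spell paddings of the two sides of the relation. Any
patch may also be turned upside down.

By Lemma~\ref{lem:flat}, the relations transform $u$ into $v$. The presentation of $G(Z)$
depends only on the graph $Z$ and on which sets of its edges lie in a line. There are
finitely many possibilities for these data when the size is at most $d$. So the
number of steps, and the lengths of the intermediate words, are bounded in terms of
$d$ and $m$. Extend the patch for each step by constant columns that spell the rest of
the word, up to a common width. Stack these patches, using slides to adjust the
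padding between them and at the top and bottom. Repeating the last row gives a
common height.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that the square at $(I,J)$ has the form $\gamma\prod_Z f^Z_{\alpha\beta}$, where $Z$ runs
over disjoint boxes and each $f^Z$ is an elementary square supported on $Z$. Suppose
that each $Z$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] Every vertical domino in its cell set has bit $0$ in $\lambda_J$ and in $\lambda_{J+1}$.
\item[(b)] The entries of $f^Z$ lie in $\{\delta,\delta e\}$ for some permutation $\delta$ and edge $e$.
\end{itemize}
Then the square is sound.
\end{lemma}

\begin{proof}
We may take $\gamma=1$. Fix an offset and a box $Z$ with cell set $S$. It suffices to find
$\alpha,\beta$ such that $\tilde y=yf^Z_{\alpha\beta}$ for all $y\in Z$. In case (b), take the corner
from which the cell changed by $e$ is read.

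In case (a), suppose that $f^Z$ is of the first elementary kind, with row $\Lambda$ and
cell $p$. All cells of $\Lambda\cap S$ are displayed in $\Lambda$, so they are read from the
same row $\alpha$ of the square. Let $\beta$ be the column of the square from which $p$ is
read. The choice of row matters only for cells of $\Lambda\cap S$, and the choice of
column matters only for $p$. Hence $\tilde y=yf^Z_{\alpha\beta}$. The second kind is symmetric,
since cells of the last column are always displayed in that column.
\end{proof}

\section{A construction for almost every size}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $a,b\ge2$, let
$n>ab$, and put $t=\lceil c\log_2n\rceil$. If $RC=N$, $2^ta\mid R$ and $2^tb\mid C$, then there is
an $R\times C$ universal torus.
\end{theorem}

We first arrange the states in a grid, which gives the permutations $V$ and $H$. We
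then write them as short words and draw a proof that these words commute. Until the
final subsection, the frame is any frame whose last column is free and whose
dominoes cover fewer than $k/2$ cells. All implied constants are absolute. In
particular, they do not depend on $h$ or $\ell$.

\subsection{A two-dimensional Gray code}

The next proof combines the Fisher--Yates encoding of permutations with the
reflected mixed-radix Gray code; see \cite[Sections 3.4.2 and 7.2.1.1]{Knuth}.

\begin{lemma}\label{lem:grid}
For every factorization $|Y|=qq'$, the states can be arranged in a $q\times q'$ grid so
that neighbouring states differ in $O(1)$ cells.
\end{lemma}

\begin{proof}
Let $X$ be the set of injections $P\to[n]$ that are increasing on the dominoes, with
no condition on the anchor. For $y\in Y$, let $F_y$ consist of the $k$ arrays obtained by
exchanging the anchor entry with the entry of any cell and then sorting the dominoes.
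The sets $F_y$ partition $X$, and each member of $F_y$ differs from $y$ in $O(1)$ cells.

Divide $P$ into \emph{units} $U_1,U_2,\ldots$, namely the dominoes and the remaining single
cells. Cut the sequence $n,n-1,\ldots,n-k+1$ into consecutive sets $T_i$ with
$|T_i|=|U_i|$, and let $m_i=\max T_i$. One term of this sequence is a multiple of $k$. By
listing the dominoes either first or last, we ensure that it belongs to a single-cell
unit $U_s$.

For each $|U_i|$-subset $\sigma_i$ of $[m_i]$, fix a permutation $\theta_i$ of $[n]$ that is
supported on $\sigma_i\cup T_i$ and maps $T_i$ onto $\sigma_i$. Put
$\pi=\theta_1\circ\theta_2\circ\cdots$, and fill $U_i$ with $\pi(T_i)$ in increasing order. We have
$\pi(T_i)=\theta_1\circ\cdots\circ\theta_{i-1}(\sigma_i)$, and $\theta_1\circ\cdots\circ\theta_{i-1}$ maps
$[m_i]$ onto the symbols not used by earlier units. So the sequences $(\sigma_i)$ correspond
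bijectively to the members of $X$. Changing one $\sigma_i$ changes $\pi$ at $O(1)$ points, and
hence changes $O(1)$ cells.

Partition the $m_s$ choices of $\sigma_s$ into sets of size $k$. This partitions $X$ into
\emph{groups} of size $k$, indexed by a product of sets whose sizes $d_i$ multiply to $qq'$.
Working prime by prime, write $d_i=q_iq'_i$ with $\prod q_i=q$ and $\prod q'_i=q'$. Identify
the $i$th set with $[q_i]\times[q'_i]$. List each of $\prod[q_i]$ and $\prod[q'_i]$ so that
successive terms differ in one coordinate. The groups now form a $q\times q'$ grid, in
which members of neighbouring groups differ in $O(1)$ cells.

The groups and the sets $F_y$ are two partitions of $X$ into $k$-sets. By K\H{o}nig's
theorem, a regular bipartite multigraph has a perfect matching. So we can assign to
each group a different state $y$ such that $F_y$ meets that group. This is the required
arrangement.
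\end{proof}

Call a pair of neighbours in this grid a \emph{link}, and identify it with the
transposition of its ends. Split the vertical links into two matchings $V_1,V_2$
according to the parity of the upper row. Split the horizontal links into $H_1,H_2$ in
the same way. Then $V=V_1V_2$ acts as a $q$-cycle on the first coordinate, and
$H=H_1H_2$ acts as a $q'$-cycle on the second. They satisfy the hypotheses on $V$ and $H$
in Lemma~\ref{lem:assemble}.

\subsection{Commuting words}

Each link $\varepsilon$ is contained in a box $Z_\varepsilon$ of size at most an absolute constant $D$.
For $S$, take the smallest closed set containing the cells where its ends differ. For
$\Omega$, take their symbols on $S$, the symbol $1$, and a symbol missing from one end. Boxes
are connected, so the transposition $\varepsilon$ is the product of a word of single edges of
$Z_\varepsilon$. Fix these words and pad them to a common length $m=O(1)$.

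A set $A$ of links is \emph{sparse} if ends of different links in $A$ always differ in more
than $16D$ cells. Their boxes are then disjoint. Let $W_A$ be the word of length $m$
whose $j$th letter is the union of the $j$th letters of their words. Its product is the
product of the links in $A$. An \emph{exchange} replaces a factor $W_{A_1}\cdots W_{A_i}$ of a
word by a factor $W_{B_1}\cdots W_{B_j}$ with the same product, where all the sets are
sparse and $i,j\le4$.

\begin{lemma}\label{lem:words}
There are words $W_V$ and $W_H$, with products $V$ and $H$, such that $n^{O(1)}$ exchanges
transform $W_HW_V$ into $W_VW_H$. All the words involved have length $n^{O(1)}$.
\end{lemma}

\begin{proof}
Only $n^{O(1)}$ states differ from a given state in $O(1)$ cells. Greedy colouring
therefore partitions any matching of links into $n^{O(1)}$ sparse sets. Concatenating
their words gives a word for the matching. Any two words obtained in this way are
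related by $n^{O(1)}$ exchanges: split the sets into the common refinement of the two
partitions, reorder them, and merge them again. Choose such words for $V_1,V_2,H_1,H_2$,
and concatenate them to get $W_V$ and $W_H$.

It suffices to move a word for $H_j$ past a word for $V_i$, and we are free to choose
their partitions. The nontrivial components of $V_i\cup H_j$ are single links and
$4$-cycles. Colour them with $n^{O(1)}$ colours so that states in different components of
one colour differ in more than $16D$ cells. The links of $V_i$ of one colour form at most
two sparse sets, and so do those of $H_j$. The part of $V_i$ of any colour commutes with
the part of $H_j$ of any colour. Their words can therefore be interchanged by one
exchange, and the lemma follows.
\end{proof}

Let $w$ and $w'$ be given by Lemma~\ref{lem:patch} for boxes of size $8D$ and words of
length $4m$. Suppose that $\ell>8D(w+1)$, and choose the clock $(\lambda_J)$ from
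Lemma~\ref{lem:clock} with $8D$ banks. The clock $(\kappa_I)$ is arbitrary. A \emph{periodic row}
is a sequence $(g_J)_{J\in\mathbb Z}$ that spells a word and satisfies $g_{J+L}=Hg_J$. It
\emph{represents} a finite word if $g_0=1$ and $g_0,\ldots,g_L$ spells a padding of that word.

\begin{lemma}\label{lem:exchange}
Suppose that two periodic rows represent words of length less than $L-w$ that differ by
an exchange. Then they can be joined by $O(L^2)$ periodic rows so that all squares between
successive rows are sound, whatever their row indices.
\end{lemma}

\begin{proof}
Let the exchange replace $u$ by $v$. It involves at most eight sparse sets, whose links we
gather into clusters. Initially each link $\varepsilon$ is a cluster with box $Z_\varepsilon$. Whenever
the boxes of two clusters meet, merge the clusters, taking the unions of their cell sets
and of their symbol sets. Each cluster always has at most one link from each sparse set,
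and so has a box of size at most $8D$. Indeed, merging two such clusters gives a box of
size at most $16D$, which cannot contain two links of a sparse set.

At the end we have disjoint boxes. On each of them, $u$ and $v$ restrict to padded words of
at most $4m$ single edges with the same product. Pad $u$ and $v$ to length $w$, and take a
patch for each box from Lemma~\ref{lem:patch}. The cell set of a box has fewer than $8D$
cells. We can therefore assign to each box a bank none of whose dominoes meets its cell
set.

All changes below are made in every period. Use slides to bring the padded factor $u$ into
$w$ consecutive positions. Now treat the banks in turn. Since each period has an empty
letter, at most $L$ slides shift the whole row one place to the right. Shift it until the
factor occupies the zone of the current bank. There, run the patches of all boxes assigned
to this bank simultaneously, and on each other box repeat the current row. More precisely,
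multiply these arrays entrywise, and multiply on the left by the entry at the start of the
zone. Keep the entries outside the zone fixed. The squares inside the zone are sound by
Lemma~\ref{lem:sound}. Those outside have at most two values, differing by a matching, and
so are sound as well. Then shift the row back.

When all banks have been treated, $u$ has become $v$. Further slides give the required
padding. We have used $O(L^2)$ rows.
\end{proof}

\subsection{Completing the torus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By transposing, assume that $a\le b$. Let $\overline W_V$ be the reverse of $W_V$; its product
is $V^{-1}$. Start with a periodic row $(g_J)$ that represents $W_H$. The moves
(\ref{eq:slide}) turn it into a row that represents $W_HW_V\overline W_V$. By
Lemmas~\ref{lem:words} and~\ref{lem:exchange}, we can continue to a row that represents
\[
W_V\,W_H\,\overline W_V .
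\]
Using (\ref{eq:slide}), cancel the factor $\overline W_V$ of each period against the factor $W_V$
of the next period. This leaves only $W_H$, and the entry at its start is $V$. After sliding
its letters to their original positions, we reach the row $(Vg_J)$. All squares created
along the way are sound.

We now choose the parameters. The bounds in Lemma~\ref{lem:words} do not depend on the frame.
So there is an absolute constant $c_1$ such that $\ell=\lceil c_1\log_2n\rceil$ satisfies
$\ell>8D(w+1)$ and makes all our words shorter than $L-w$. The construction then uses
$n^{O(1)}L^2=n^{O(1)}$ rows. Hence there is an absolute constant $c_2$ such that
$h=\lceil c_2\log_2n\rceil$ makes $K$ larger than the number of rows. Take $c\ge c_1,c_2$.

We must check that such a frame fits in the window. We have $N=k!\binom nk$, and every
prime power that divides $\binom nk$ is at most $n$. So the exponent of $2$ in $N$ is at most
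$k+\log_2n$. Since $4^t$ divides $N$,
\[
k\ge(2c-1)\log_2n .
\]
For sufficiently large $c$ this gives $h+\ell\le k/100$ and $b\ge\sqrt k\ge100$. We can then put
the vertical dominoes in the left third of the window, the horizontal dominoes in the
middle third, and the anchor in any other cell outside the last column.

Finally, $q=R/(aK)$ and $q'=C/(bL)$ are integers with $qq'=|Y|$. Use them in
Lemma~\ref{lem:grid}. By repeating the last row, we obtain rows $g(I,\cdot)$ for $0\le I\le K$
with $g(K,J)=Vg(0,J)$. Extend them by the rule $g(I+K,J)=Vg(I,J)$. The rule
$g(I,J+L)=Hg(I,J)$ persists because $V$ and $H$ commute, and every square is sound.
Lemma~\ref{lem:assemble} gives an $R\times C$ universal torus.
\end{proof}

\section{Further consequences}

\subsection{How many sizes occur?}

\begin{corollary}
Among the ordered factorizations $N=RC$, the proportion for which there is no $R\times C$
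universal torus is at most
\[
\frac1a+\frac1b+\frac{4\lceil c\log_2n\rceil}{ab}.
\]
\end{corollary}

\begin{proof}
Choose a divisor $R$ of $N$ uniformly at random. The exponent of a prime $p$ in $N$ is at least
$\lfloor k/p\rfloor$, so $p^e\nmid R$ with probability at most $ep/k$. The prime factors of $a$,
counted with multiplicity, have sum at most $a$. Thus $2^ta\nmid R$ with probability at most
$(2t+a)/k$. Similarly, $2^tb\nmid C$ with probability at most $(2t+b)/k$.
\end{proof}

\subsection{Nearly square tori}

A shorthand torus cannot be square, because $n!$ is not a square for $n>1$. It can come
arbitrarily close, even if the window has only two rows.

\begin{corollary}
If $k\to\infty$ and $\log n=o(k)$, then there are universal tori with $R/C\to1$.
\end{corollary}

\begin{proof}
Let $j=\lceil2\log_2n\rceil$ and $x=\sqrt N/(2^ta)$. Since $k!$ divides $N$ and $t,j=o(k)$, the number
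$M=N/(4^t6^jk)$ is eventually an integer, and $1\le x/2^j\le M$. Its prime factors are at most
$n$, so it has a divisor $d$ with $x/2^j\le d\le nx/2^j$. Then $n\le x/d\le2^j$.

Let $e$ be the largest number of the form $2^\alpha3^\beta$ that is at most $x/d$. It divides $6^j$.
Because $\log_23$ is irrational, the ratio of consecutive numbers of this form tends to $1$,
and so $de\sim x$. Theorem~\ref{thm:main} applies to $R=2^tade\sim\sqrt N$.
\end{proof}

\section{Final Remarks, Open Problems}

We have determined the windows and alphabets that admit a universal torus. For large windows
and subexponential alphabets, we have also realized almost all sizes. The following questions
remain.

\begin{itemize}
\item Is there an $R\times C$ universal torus whenever $n>k$, $RC=N$, $a\mid R$ and $b\mid C$? The
computations in \cite{Twori} rule out $10\times12$ for $n=5$, so some small cases must be excluded.
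Our factor $2^t$ is needed only for the clocks.
\item What happens when $a\nmid R$? A symbol occurs at most $\lfloor R/a\rfloor$ times in $b$ consecutive
columns, so $Rb\le n\lfloor R/a\rfloor$ is necessary. Are this condition and its transpose sufficient
for large windows?
\item Theorem~\ref{thm:main} says nothing when the window is fixed and $n\to\infty$. Are there
nearly square tori in that range?
\item Is there a nearly square universal torus in which the position of a given window can be
computed in time polynomial in $n$?
\end{itemize}

\end{document}
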